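\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Finite time blowup of the $n$-harmonic flow]
{A short proof of finite time blowup for the $n$-harmonic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheung and Hong settled a conjecture of Hungerb\"uhler by showing that the
$n$-harmonic map flow from $S^n$ can blow up in finite time. We prove their
theorem without any analysis of bubbles. The new ingredient is an elementary
bound for the width of a single map in terms of its energy and its tension
field. The argument works for arbitrary metrics and gives an upper bound for
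the blow-up time.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension
$n\ge 2$, and $N$ is a closed Riemannian manifold, isometrically embedded in
$\R^L$ with second fundamental form $A$. The $n$-energy and the tension field
of a map $u:M\to N$ are
\[
E_n(u)=\frac1n\int_M|\nabla u|^n\,dv,\qquad
\tau(u)=\Delta_nu+|\nabla u|^{n-2}A(u)(\nabla u,\nabla u),
\]
where $\Delta_nu=\dive(|\nabla u|^{n-2}\nabla u)$. Maps with $\tau(u)=0$ are
called $n$-harmonic, and the $n$-harmonic flow is the equation
\begin{equation}\label{flow}
\partial_tu=\tau(u).
\end{equation}

For $n=2$ this is the heat flow of Eells and Sampson \cite{ES}. Struwe
\cite{St} found global weak solutions with finitely many singular points, and
Chang, Ding and Ye \cite{CDY} showed that singularities do occur. For $n\ge3$,
Hungerb\"uhler \cite{Hung} constructed global weak solutions with finitely many
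singular times, and he conjectured that blow-up in finite time is again
possible. An example with $n=3$ is due to Chen, Cheung, Choi and Law
\cite{CCCL}.

Qing and Tian \cite{QT} observed that, because of their no-neck theorem, the
topology of the target may force a singularity in finite time. This was carried
out by Chen and Li \cite{CL} for $n=2$, and by Liu and Yin \cite{LY} for the
biharmonic map flow. Cheung and Hong \cite{CH} extended the no-neck theorem to
\eqref{flow} and deduced Hungerb\"uhler's conjecture for every $n$. Our purpose
is to give a much shorter proof of their blow-up theorem. We use the following
terminology.

\begin{definition}\label{regular}
Let $u_0\in C^1(M,N)$ and $0<T<\infty$. A \emph{regular solution} on
$M\times(0,T]$ with initial value $u_0$ is a weak solution
$u\in C^0(M\times(0,T],N)$ of \eqref{flow} such that $u(t)\to u_0$ in $L^2$ as
$t\to0$ and
\[
\int_0^T\!\!\int_M\left(|\partial_tu|^2+|\nabla u|^{2n}\right)dv\,dt<\infty .
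\]
Let $T_{\max}(u_0)$ be the supremum of all $T$ for which there is such a
solution. The flow \emph{blows up in finite time} if $T_{\max}(u_0)<\infty$.
\end{definition}

By \cite{Hung}, $T_{\max}(u_0)>0$. The regular solutions of \cite{CH} are also
required to satisfy a bound on second derivatives, which we shall not need.

We call $u\in W^{1,2n}(M,N)$ an \emph{approximate $n$-harmonic map} if the
distribution $\tau(u)$ belongs to $L^2$. Such a map is H\"older continuous with
exponent $1/2$. If it has a lift $\tilde u$ to a covering space of $N$, then,
following \cite{LY}, the diameter of $\tilde u(M)$ is called its \emph{width}.
Our analytic result is the following.

\begin{theorem}\label{width}
Let $u:M\to N$ be an approximate $n$-harmonic map with $E_n(u)\le\Lambda$, and
let $\tilde u:M\to\tilde N$ be a continuous lift of $u$ to a Riemannian covering
of $N$. Then
\[
\diam_{\tilde N}\tilde u(M)\le
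C\left[\log\left(2+\|\tau(u)\|_{L^2}\right)\right]^{\frac{n-1}n},
\]
where $C$ depends only on $M$, $N$ and $\Lambda$.
\end{theorem}

The energy alone cannot control the width, since a radial map can traverse a
long curve with very little energy. The Pohozaev inequality rules out this
behaviour: up to an error, the radial derivative carries at most the fraction
$1/n$ of the energy on each sphere. As in \cite{SU,DT,WW,CH}, we exploit this by
testing the equation with $u$ minus a radial function. What is new is that we
multiply the test function by a weight, built from the logarithmic distance to
those spheres on which $u$ has large oscillation. One integration by parts then
covers all scales at once and bounds the Riesz potential of $|\nabla u|$
(Lemma \ref{potential}). The same bound, with a point-picking argument of the
kind used by Schoen \cite{Sc}, also limits the number of scales at which the
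oscillation is large (Lemma \ref{cost}). The resulting estimate resembles the
logarithmic inequality of Brezis and Wainger \cite{BW}.

From Theorem \ref{width} we obtain the main theorem of \cite{CH}, with some
additional information.

\begin{theorem}\label{main}
Let $m>n\ge2$, let $X$ be a closed connected $m$-manifold with $\pi_n(X)\ne0$,
and let $N=X\#T^m$. Give $S^n$ and $N$ any Riemannian metrics. Then the flow
\eqref{flow} blows up in finite time for infinitely many smooth initial maps
$S^n\to N$. These maps can be chosen pairwise non-homotopic, with uniformly
bounded energy, and with blow-up times tending to zero.
\end{theorem}

The target and the initial maps are those of \cite{LY,CH}, and we claim no
novelty for them. Their construction goes back to Duzaar and Kuwert \cite{DK}
and to Li and Wang \cite{LW}. The simplification lies in the analysis. The
proof in \cite{CH}, which is the only earlier one known to us, uses estimates of
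second derivatives, $C^{1,\alpha}$ regularity for degenerate parabolic systems,
removal of singularities, the bubble-neck decomposition, the energy identity
and the no-neck theorem. It then bounds the width by a compactness argument.
None of these steps occurs here, because Theorem \ref{width} is applied to one
time slice and no limit $t\to\infty$ is taken. In particular, we neither use nor
reprove the description of that limit given in \cite{CH}.

Section 2 derives the energy and Pohozaev inequalities in the regularity class
above. Theorem \ref{width} is proved in Section 3, and Theorem \ref{main} in
Section 4.

\section{Two basic estimates}

Both estimates in this section are standard; compare \cite{Hung,WW}. We derive
them from the convexity inequality
\begin{equation}\label{convex}
|\xi|^n-|\zeta|^n\le n|\xi|^{n-2}\langle\xi,\xi-\zeta\rangle ,
\end{equation}
so that no second derivatives are needed. Convexity is used in a similar way
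for the Pohozaev identity in \cite{MMR}.

If $u$ is an approximate $n$-harmonic map, then $\Delta_nu\in L^2$. By density,
\begin{equation}\label{weak}
\int_M|\nabla u|^{n-2}\langle\nabla u,\nabla\varphi\rangle\,dv
=-\int_M\langle\Delta_nu,\varphi\rangle\,dv
\quad\text{for all }\varphi\in W^{1,n}(M,\R^L).
\end{equation}
Together with \eqref{convex}, this gives
\begin{equation}\label{sub}
E_n(u)-E_n(w)\le\int_M\langle\Delta_nu,w-u\rangle\,dv
\quad\text{for all }w\in W^{1,n}(M,\R^L).
\end{equation}

The first lemma contains all that we need to know about the flow.

\begin{lem}\label{slice}
Let $u$ be a regular solution on $M\times(0,T]$ with initial value $u_0$. Then
there is $t\in(0,T)$ such that $u(t)$ is an approximate $n$-harmonic map
homotopic to $u_0$, and
\[
E_n(u(t))\le E_n(u_0),\qquad \|\tau(u(t))\|_{L^2}^2\le E_n(u_0)/T .
\]
\end{lem}

\begin{proof}
By Fubini's theorem, for almost every $t$ the map $u(t)$ is an approximate
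$n$-harmonic map with $\tau(u(t))=\partial_tu(t)$. Set $u(t)=u_0$ for $t\le0$.
Applying \eqref{sub} to $u(t)$ with $w=u(t-a)$, $a>0$, and integrating over
$0<t<s$, we get
\[
\frac1a\int_{s-a}^sE_n(u(t))\,dt-E_n(u_0)\le
-\int_0^s\!\!\int_M\Big\langle\Delta_nu(t),\frac{u(t)-u(t-a)}a\Big\rangle\,dv\,dt .
\]
Both $\Delta_nu$ and $\partial_tu$ lie in $L^2(M\times(0,T))$, and
$\langle\Delta_nu,\partial_tu\rangle=|\partial_tu|^2$ because $A$ is normal to
$N$. Letting $a\to0$ yields
\begin{equation}\label{energy}
E_n(u(s))+\int_0^s\|\tau(u(t))\|_{L^2}^2\,dt\le E_n(u_0)
\quad\text{for almost every }s\in(0,T).
\end{equation}
Hence the two required bounds hold on a set of times of positive measure.

If $u$ is continuous up to $t=0$, it is itself the required homotopy. In
general, \eqref{energy} and the uniform convexity of $L^n$ give $u(s_i)\to u_0$
strongly in $W^{1,n}$ for some $s_i\to0$. This suffices, since a continuous map
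$M\to N$ which is close enough to $u_0$ in $W^{1,n}$, and hence in BMO, is
homotopic to $u_0$ \cite{BN}.
\end{proof}

From here to the end of Section 3, $u$ is a fixed approximate $n$-harmonic map
with $E_n(u)\le\Lambda$, and
\[
K=2+\|\tau(u)\|_{L^2}.
\]
Constants $C$ depend only on $M$, $N$ and $\Lambda$. Given $x\in M$, we write
$B_\rho=B_\rho(x)$ and use geodesic polar coordinates $(r,\theta)$ at $x$, in
which $dv=Jr^{n-1}dr\,d\theta$. We fix $r_0\le1$, smaller than the injectivity
radius, so that for every $x$
\begin{equation}\label{J}
\sup_{B_{r_0}}J\le\frac32\inf_{B_{r_0}}J .
\end{equation}

\begin{lem}[Pohozaev inequality]\label{poho}
For every $x\in M$ and almost every $\rho<r_0$,
\[
n\int_{\partial B_\rho}|\partial_ru|^n\,ds\le
\int_{\partial B_\rho}|\nabla u|^n\,ds+CK .
\]
\end{lem}

\begin{proof}
Let $\phi_a$ be the flow of a smooth vector field $Y$. Inequality \eqref{sub}
with $w=u\circ\phi_a$ is an equality at $a=0$, so its two sides have the same
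derivative there. On the left we differentiate after a change of variables. On
the right we use that $(u\circ\phi_a-u)/a\to\nabla_Yu$ in $L^2$ and that
$\nabla_Yu$ is tangent to $N$. The result is
\[
\int_M\big(\langle Q,\nabla Y\rangle+\langle\tau(u),\nabla_Yu\rangle\big)\,dv=0,
\qquad
Q_{ij}=|\nabla u|^{n-2}\langle\partial_iu,\partial_ju\rangle
-\frac1n|\nabla u|^ng_{ij}.
\]
Take $Y=\eta(r)\,r\partial_r$, where $0\le\eta\le1$ is smooth, equals $1$ near
$0$ and vanishes for $r\ge\rho$. Since $Q$ is trace free and
$\nabla(r\partial_r)=g+O(r^2)$,
\[
-\int_Mr\eta'(r)\,Q(\partial_r,\partial_r)\,dv
\le C\rho\int_M\big(|\nabla u|^n+|\tau(u)||\nabla u|\big)\,dv\le C\rho K .
\]
Letting $\eta$ approach the indicator function of $[0,\rho)$ gives
$\int_{\partial B_\rho}Q(\partial_r,\partial_r)\,ds\le CK$ for almost every
$\rho$. Finally, $nQ(\partial_r,\partial_r)\ge n|\partial_ru|^n-|\nabla u|^n$.
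\end{proof}

\section{Width estimate for approximate $n$-harmonic maps}

For $x\in M$ and $0<R\le r_0$, consider the Riesz potential
\[
P(x,R)=\int_{B_R(x)}r^{1-n}|\nabla u|\,dv .
\]
Write $f_D$ for the mean of $f$ over a set $D$. Integration along the geodesics
from $x$ shows that
\begin{equation}\label{riesz}
|f(x)-f_{B_R(x)}|\le CP(x,R)
\quad\text{if $f\in W^{1,2n}$ and $|\nabla f|\le|\nabla u|$}.
\end{equation}
Our task is therefore to bound $P$.

Fix $\delta>0$ such that $8n\delta\,|A(\xi,\xi)|\le|\xi|^2$ for all
$\xi\in TN$. Then
\begin{equation}\label{delta}
n\delta\,|\Delta_nu|\le\frac18|\nabla u|^n+n\delta\,|\tau(u)| .
\end{equation}
We call a geodesic sphere \emph{wide} if its image under $u$ has diameter greater
than $\delta$ in $\R^L$. By uniform continuity, the radii of wide spheres have a
positive lower bound, which depends on $u$. Let $k(x,R)$ be the number of
intervals $(2^{-j-1}R,2^{-j}R]$, $j=0,1,\dots$, that contain the radius of a wide
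sphere centred at $x$.

\begin{lem}\label{potential}
For all $x\in M$ and $0<R\le r_0$,
\[
P(x,R)\le C\big(1+k(x,R)\big)
\Big(\int_{B_R(x)}|\nabla u|^n\,dv+KR\Big)^{1/n}.
\]
\end{lem}

\begin{proof}
All volume integrals in this proof are over $B_R$. Let $\bar u(r)$ be the mean
of $u(r,\cdot)$ with respect to $d\theta$. Let $Z$ consist of $R$ and all
$\rho<R$ for which $\partial B_\rho$ is wide, and define
\[
\psi(r)=\inf_{\rho\in Z}|\log r-\log\rho|,\qquad 0<r\le R .
\]
Then
\begin{equation}\label{psi}
|\psi'|\le\frac1r,\qquad \psi\le\log\frac Rr,\qquad
|u-\bar u|\le\delta\ \text{ wherever }\psi>0 .
\end{equation}
Put $\mathcal E=\int|\nabla u|^n\,dv$ and $I=\int\psi^n|\nabla u|^n\,dv$. The
latter is finite because $\nabla u\in L^{2n}$. We claim that
\begin{equation}\label{weighted}
I\le C(\mathcal E+KR).
\end{equation}

First, Jensen's inequality, \eqref{J} and Lemma \ref{poho} give
\begin{equation}\label{radial}
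\begin{split}
\int\psi^n|\nabla\bar u|^n\,dv&\le\frac32\int\psi^n|\partial_ru|^n\,dv\\
&\le\frac3{2n}I+CK\int_0^R\psi^n\,dr\le\frac34I+CKR .
\end{split}
\end{equation}
Next, let $\varphi=\psi^n(u-\bar u)$, extended by zero outside $B_R$. It belongs
to $W^{1,n}$ by \eqref{psi}, since $\nabla u,\nabla\bar u\in L^{2n}$ and
$|u-\bar u|=O(r^{1/2})$. By \eqref{convex} and \eqref{weak},
\begin{align*}
I-\int\psi^n|\nabla\bar u|^n\,dv
&\le n\int\psi^n|\nabla u|^{n-2}\langle\nabla u,\nabla(u-\bar u)\rangle\,dv\\
&\le n^2\int(\psi|\nabla u|)^{n-1}\frac{|u-\bar u|}r\,dv
+n\delta\int\psi^n|\Delta_nu|\,dv .
\end{align*}
The Poincar\'e inequality on the spheres $\partial B_r$ gives
$\int r^{-n}|u-\bar u|^n\,dv\le C\mathcal E$. So the first term on the right is at
most $CI^{(n-1)/n}\mathcal E^{1/n}$, by H\"older's inequality. The second is at most
$\frac18I+CKR$, by \eqref{delta} and $\|\psi^n\|_{L^2(B_R)}\le CR^{n/2}\le CR$.
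Adding \eqref{radial}, we arrive at
\[
\frac18I\le CI^{\frac{n-1}n}\mathcal E^{\frac1n}+CKR ,
\]
and \eqref{weighted} follows from Young's inequality.

By H\"older's inequality once more,
\[
P(x,R)\le C\Big(\int(1+\psi)^n|\nabla u|^n\,dv\Big)^{\frac1n}
\Big(\int_0^R(1+\psi)^{-\frac n{n-1}}\,\frac{dr}r\Big)^{\frac{n-1}n}.
\]
The first integral is at most $C(\mathcal E+KR)$ by \eqref{weighted}. For the
second, let $k=k(x,R)$. The set $\log Z$ lies within distance $1$ of a set of
$k+1$ points $s_0,\dots,s_k$, so
$2(1+\psi(r))\ge1+\min_i|\log r-s_i|$. The second integral is therefore at most
\[
C(k+1)\int_{\R}(1+|s|)^{-\frac n{n-1}}\,ds\le C(k+1).\qedhere
\]
\end{proof}

It remains to bound $k$. For this we use the case $k=0$ of the lemma just proved.

\begin{lem}\label{cost}
There is $\varepsilon\in(0,r_0]$, depending only on $M$, $N$ and $\Lambda$, such
that every wide sphere $\partial B_\rho(x)$ with $\rho\le\varepsilon/K$ satisfies
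\[
\int_{B_{3\rho/2}(x)\setminus B_{\rho/2}(x)}|\nabla u|^n\,dv\ge\varepsilon .
\]
\end{lem}

\begin{proof}
Start with $\partial B_\rho(x)$. If some wide sphere has its centre on the
current sphere and has at most one third of its radius, pass to that sphere and
repeat. The radii of wide spheres are bounded below, so the process stops. It
ends at a wide sphere $\partial B_s(y)$ with $s\le\rho$ and
\[
k(z,s/3)=0\quad\text{for every }z\in\partial B_s(y).
\]
Since $\frac13+\frac19+\cdots=\frac12$, the annulus
$D=B_{4s/3}(y)\setminus B_{2s/3}(y)$ is contained in
$B_{3\rho/2}(x)\setminus B_{\rho/2}(x)$.

For $z\in\partial B_s(y)$, the ball $B=B_{s/3}(z)$ lies in $D$ and has comparable
volume. We estimate $|u(z)-u_B|$ by \eqref{riesz} and Lemma \ref{potential}, and
$|u_B-u_D|$ by the Poincar\'e inequality on $D$. This gives
\[
|u(z)-u_D|\le C\Big(\int_D|\nabla u|^n\,dv+K\rho\Big)^{1/n}
\quad\text{for every }z\in\partial B_s(y).
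\]
As $\partial B_s(y)$ is wide, it follows that
$\delta^n\le C_1\big(\int_D|\nabla u|^n\,dv+K\rho\big)$ with
$C_1=C_1(M,N,\Lambda)$. Take $\varepsilon=\min\{r_0,\delta^n/(2C_1)\}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{width}}]
Let $x\in M$ and $R=\varepsilon/K$. In each interval counted by $k(x,R)$, choose
the radius $\rho$ of one wide sphere centred at $x$. No point lies in more than
three of the annuli $B_{3\rho/2}\setminus B_{\rho/2}$, so Lemma \ref{cost} gives
$k(x,R)\le3n\Lambda/\varepsilon$. Thus $P(x,R)\le C$ by Lemma \ref{potential}.
Using H\"older's inequality on $B_{r_0}\setminus B_R$, we conclude that
\[
P(x,r_0)\le C+C\Big(\log\frac{r_0}R\Big)^{\frac{n-1}n}
\le C(\log K)^{\frac{n-1}n}.
\]
Now fix $y\in M$ and let $f=\dist_{\tilde N}(\tilde u(\cdot),\tilde u(y))$. The
covering map is a local isometry, so $f\in W^{1,2n}$ and
$|\nabla f|\le|\nabla u|$. By \eqref{riesz} and the Poincar\'e inequality on $M$,
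\[
|f(x)-f_M|\le|f(x)-f_{B_{r_0}(x)}|+|f_{B_{r_0}(x)}-f_M|
\le C(\log K)^{\frac{n-1}n}
\]
for every $x\in M$. Since $f(y)=0$ and $y$ is arbitrary, the theorem follows.
\end{proof}

\section{Blow-up of the flow in finite time}

In this section $M=S^n$, and $X$ and $N$ are as in Theorem \ref{main}.

\subsection{Initial maps of bounded energy and large width}
We recall the construction of \cite{LY,CH}. The manifold $N$ is obtained by
gluing $X\setminus V$ to $T^m\setminus U$, where $V$ and $U$ are open coordinate
balls. Remove from $\R^m$ the lifts $U_l$ of $U$, $l\in\Z^m$, and glue a copy
$X_l$ of $X\setminus V$ into each hole. The result is a connected covering
$\tilde N$ of $N$ with deck group $\Z^m$. The lifted metric is complete and the
deck group acts properly by isometries, so
\[
d_l:=\dist_{\tilde N}(X_0,X_l)\to\infty\quad\text{as }|l|\to\infty .
\]

Write $S^n=\R^n\cup\{\infty\}$. Choose a smooth map $h:S^n\to X$ which is not
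null-homotopic and takes a constant value $q$ for $|x|\ge1/2$. Since $m>n$, its
image misses a ball. After composing $h$ with a diffeomorphism of $X$, we may
assume that it misses $\overline V$. Let $h_l$ and $q_l$ be the copies of $h$ and
$q$ in $X_l$.

\begin{lem}\label{data}
There are a constant $\Lambda$ and smooth maps $u_l:S^n\to N$,
$l\in\Z^m\setminus\{0\}$, such that $E_n(u_l)\le\Lambda$ and every continuous map
homotopic to $u_l$ has width at least $d_l$ in $\tilde N$.
\end{lem}

Here the width does not depend on the lift, since any two lifts differ by a deck
transformation.

\begin{proof}
Let $\gamma:[0,1]\to\tilde N$ be a smooth path which equals $q_0$ near $0$ and
$q_l$ near $1$. Let $e_1=(1,0,\dots,0)$ and $0<\sigma<1$, and let $u_l$ be the
projection to $N$ of the smooth map
\[
\tilde u_l(x)=
\begin{cases}
h_l(x/\sigma), & |x|\le\sigma,\\
\gamma\big(\log|x|/\log\sigma\big), & \sigma\le|x|\le1,\\
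h_0(x-2e_1), & |x|\ge1 .
\end{cases}
\]
This map is constant for $|x|\ge3$, and on $\{|x|\le3\}$ the metric of $S^n$ is
comparable with the Euclidean one. The Euclidean $n$-energy is invariant under
translations and dilations. Hence
\[
E_n(u_l)\le C\Big(\int_{\R^n}|\nabla h_0|^n\,dx
+\frac{\sup|\gamma'|^n}{|\log\sigma|^{n-1}}\Big),
\]
where $C$ depends only on the metric of $S^n$. We choose $\sigma=\sigma(l)$ so
small that the last fraction is at most $1$. This gives the bound $\Lambda$.

Let $\kappa:X\to X$ be a map homotopic to the identity which sends
$\overline V$ to a point $p$. For $i\in\{0,l\}$, let $\kappa_i:\tilde N\to X$ be
the continuous map equal to $\kappa$ on $X_i$ and to $p$ elsewhere. On the disc
$\{|x|\le1\}$ the map $\kappa_0\circ\tilde u_l$ depends only on $|x|$, so there it
can be deformed to a constant relative to the boundary. Thus
$\kappa_0\circ\tilde u_l\simeq\kappa\circ h(\cdot-2e_1)\simeq h$. The same
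argument on the disc $\{|x|\ge\sigma\}\cup\{\infty\}$ gives
$\kappa_l\circ\tilde u_l\simeq\kappa\circ h(\cdot/\sigma)\simeq h$.

A map homotopic to $u_l$ has a lift $\tilde w$ homotopic to $\tilde u_l$. Neither
$\kappa_0\circ\tilde w$ nor $\kappa_l\circ\tilde w$ can be constant, so the image of
$\tilde w$ meets both $X_0$ and $X_l$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose that there is a regular solution $u$ on $S^n\times(0,T]$ with initial
value $u_l$. Let $u(t)$ be the time slice given by Lemma \ref{slice}. Its width is
bounded below by Lemma \ref{data} and above by Theorem \ref{width}, so
\[
d_l\le C\Big[\log\Big(2+\sqrt{\Lambda/T}\Big)\Big]^{\frac{n-1}n},
\]
with $C$ independent of $l$ and $T$. Since $d_l\to\infty$, it follows that
\begin{equation}\label{time}
T_{\max}(u_l)\le\Lambda\exp\Big(-(d_l/C)^{\frac n{n-1}}\Big)
\end{equation}
for all but finitely many $l$. These blow-up times are finite and tend to zero.
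Finally, each $u_l$ has finite width, so by Lemma \ref{data} it is homotopic to
only finitely many of the others. We can therefore select infinitely many of
them which are pairwise non-homotopic. \qed

\medskip\noindent{\bf Remark.}
{\it Only the homotopy class of $u_l$ and the bound on its energy were used. So
\eqref{time} holds for every $C^1$ initial map which is homotopic to $u_l$ and has
energy at most $\Lambda$.}

\end{document}
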